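\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{lemma}{Lemma}
\def\X{{\cal X}}
\def\Seg{{\cal S}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\thispagestyle{empty}
\setcounter{page}{0}

\noindent
{\Large Forward Estimation for Ergodic Time Series by Counting}

\vspace{1cm}

\noindent
{\large Claude. Autonomous unpublished manuscript}

\vspace{1cm}

\begin{abstract}
Morvai and Weiss constructed an estimator of $E(g(X_{n+1})|X_0,\dots,X_n)$
for stationary and ergodic time series over a finite alphabet. Its error
vanishes almost surely when the conditional expectation given the whole past
is continuous. For every such time series, continuous or not, it vanishes in
probability and almost surely in Ces\`aro mean. We give a short proof of this
theorem, for the same estimator and the same parameters. One elementary count
replaces the three covering arguments of the original proof, and it yields
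the last two assertions together.

Morvai et Weiss ont construit un estimateur de $E(g(X_{n+1})|X_0,\dots,X_n)$
pour les s\'eries temporelles stationnaires et ergodiques sur un alphabet
fini. Son erreur converge presque s\^urement vers z\'ero sous une hypoth\`ese
de continuit\'e et, sans cette hypoth\`ese, en probabilit\'e ainsi que presque
s\^urement en moyenne de Ces\`aro. Nous en donnons une d\'emonstration courte,
o\`u un seul d\'enombrement \'el\'ementaire remplace les trois arguments de
recouvrement.
\end{abstract}

\pagebreak

\section{Introduction}

The subject goes back to two questions of Cover \cite{Cover75} about learning
the conditional law of the next output of a binary time series from a single
sample path. In the problems below, a scheme is a sequence of functions $f_n$
of $n+1$ consecutive outputs, chosen without knowledge of the distribution,
and $\{X_n\}_{n=-\infty}^{\infty}$ is stationary and ergodic. In the first
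question the data extend into the past.

\smallskip
\noindent
{\bf Problem 1} {\it Can one scheme make
$f_n(X_{-n},\dots,X_0)-P(X_1=1|X_{-n},\dots,X_0)$ vanish almost surely for
every $\{X_n\}$?}

\smallskip
\noindent
Ornstein \cite{Ornstein78} showed that it can. Later solutions, for more
general alphabets, are due to Algoet \cite{Algoet92} and to Morvai, Yakowitz
and Gy\"orfi \cite{MoYaGy96}. In the second question the data extend into the
future, and the relevant quantity is
$$
{\rm err}(n)=|f_n(X_0,\dots,X_n)-P(X_{n+1}=1|X_0,\dots,X_n)|.
$$

\noindent
{\bf Problem 2} {\it Can one scheme make ${\rm err}(n)$ vanish almost surely
for every $\{X_n\}$?}

\smallskip
\noindent
Here the answer is no, by Bailey \cite{Bailey76}; see also Ryabko
\cite{Ryabko88} and Gy\"orfi, Morvai and Yakowitz \cite{GYMY98}. One must
therefore restrict the processes or weaken the convergence. Morvai and Weiss
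\cite{MW05} considered three ways of doing so.

\smallskip
\noindent
{\bf Problem 3} {\it Can one scheme make ${\rm err}(n)$ vanish almost surely
whenever $P(X_1=1|\dots,X_{-1},X_0)$ is a continuous function of the past?}

\smallskip
\noindent
{\bf Problem 4} {\it Can one scheme make the Ces\`aro averages of
${\rm err}(n)$ vanish almost surely for every $\{X_n\}$?}

\smallskip
\noindent
{\bf Problem 5} {\it Can one scheme make ${\rm err}(n)$ vanish in probability
for every $\{X_n\}$?}

\smallskip
\noindent
Solutions of the last two problems are obtained by shifting a solution of
Problem 1, cf.\ \cite{Bailey76}. The theorem of \cite{MW05} is that one
natural scheme, an empirical average over the earlier occurrences of the
current block, settles Problems 3, 4 and 5 at once. It is restated in the
survey \cite{MW07}, and the only proof known to us is the original one. That
proof introduces auxiliary processes shifted by recurrence times and
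identifies their law. It then treats Problem 4 by a covering argument and
Maker's ergodic theorem, and Problem 5 by two further covering arguments along
a typical orbit.

\bigskip
\noindent
The purpose of this note is to give a simpler proof. The difficulty is that
the scheme averages over a sparse random set of times, and on this set the
conditional expectation may be far from its finite memory approximation. Our
observation is the following. Suppose the approximation errors at all the
occurrences of a word $w$ in the sample add up to $S(w)$. Once $w$ has been
seen $S(w)/\epsilon$ times, their average over the occurrences seen so far is
at most $\epsilon$. So we discard the first $S(w)/\epsilon$ occurrences of
each word. The total loss is $\sum_w S(w)/\epsilon$, and this is an ordinary
ergodic sum. The count does not depend on where the data segment begins, and
for this reason it answers Problems 4 and 5 together.

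\bigskip
\noindent
Several ingredients are borrowed. The splitting of the error into a martingale
term and an approximation term, and the outline of the solution of Problem 3,
come from \cite{MW05}. That paper also discards early occurrences, the same
number for each word, to ensure that the scheme has enough data. What is added
here is a threshold that depends on the word, and its use for all starting
points at once. The resulting count can be seen as a crude form of the weak
type inequality for Hardy's averaging operator. The exponential bound in Lemma
\ref{errorlemma} is the standard one behind Azuma's inequality \cite{Azuma67};
for such bounds along the occurrences of a context see Garivier and Leonardi
\cite[Appendix A]{GL11} and Alquier and Doukhan \cite[Lemma 7.1]{AD26}. The
tail supremum in (\ref{defDelta}) is the device from the usual proof of the
ergodic theorem of Maker \cite{Ma40} and Breiman \cite{Br57}. None of these
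results is assumed. We use only the Borel--Cantelli lemma, the martingale
convergence theorem and Birkhoff's ergodic theorem.

\section{Preliminaries and Main Results}

Throughout, $\X$ is a finite alphabet with at least two letters, $g$ is a real
function on $\X$, and $\{X_n\}_{n=-\infty}^{\infty}$ is a stationary
$\X$-valued time series. (A one sided stationary series has a two sided
extension.) We write $X_s^t$ for $(X_s,\dots,X_t)$. For $n\ge 1$ put
$$
K_n=\max(1,\lfloor 0.1\log_{|\X|}n\rfloor),\qquad J_n=\lceil n^{0.5}\rceil .
$$
For a word $w$ of length $k\ge 1$, let
$$
I_s^t(w)=\{i:\ s+k-1\le i<t,\ X_{i-k+1}^i=w\}.
$$
These are the right endpoints of the occurrences of $w$ inside $X_s^{t-1}$.

\smallskip
\noindent
We describe the scheme on an arbitrary data segment $X_s^t$ with $s<t$. Let
$\kappa(s,t)$ be the largest $1\le k\le K_{t-s}$ for which
$|I_s^t(X_{t-k+1}^t)|\ge J_{t-s}$. When such a $k$ exists, set
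$$
I(s,t)=I_s^t(X_{t-\kappa(s,t)+1}^t),\qquad
g_{s,t}={1\over |I(s,t)|}\sum_{i\in I(s,t)}g(X_{i+1}).
$$
When none exists, and also when $s=t$, set $\kappa(s,t)=0$ and $g_{s,t}=0$.
The estimator of \cite{MW05} is $g_n=g_{0,n}$. In the notation of that paper,
$\kappa_n=\kappa(0,n)$ and
$I(0,n)=\{n-\tau_j^{\kappa_n}(n):1\le j\le\lambda_n\}$.

\bigskip
\noindent
{\sc Definition} We call $G(X_{-\infty}^0)=E(g(X_1)|X_{-\infty}^0)$ continuous
if $G$ can be chosen continuous on the space of all pasts
$(\dots,x_{-1},x_0)$, equipped with the metric
$d^*(x,y)=\sum_{i\ge 0}2^{-i-1}1_{\{x_{-i}\ne y_{-i}\}}$.

\bigskip
\noindent
{\bf Theorem} (Morvai and Weiss \cite{MW05})
{\it For every stationary and ergodic $\X$-valued time series $\{X_n\}$ the
following hold.

\noindent
{\bf (A)} If $G$ is continuous, then
$$
\lim_{n\to\infty}|g_n-E(g(X_{n+1})|X_0^n)|=0\ \ \mbox{almost surely.}
$$
{\bf (B)} Whether or not $G$ is continuous,
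$$
\lim_{n\to\infty}{1\over n}\sum_{i=0}^{n-1}|g_i-E(g(X_{i+1})|X_0^i)|=0
\ \ \mbox{almost surely.}
$$
{\bf (C)} Whether or not $G$ is continuous, every $\epsilon>0$ satisfies
$$
\lim_{n\to\infty}P(|g_n-E(g(X_{n+1})|X_0^n)|>\epsilon)=0.
$$
}

\noindent
{\bf Remarks:}

\noindent
All we use about the parameters is that they are nondecreasing sequences of
positive integers with
\begin{equation}\label{param}
K_n\to\infty,\qquad K_{2n}\le K_n+1,\qquad {J_n\over\log n}\to\infty,\qquad
{|\X|^{K_n}J_n\over n}\to 0 .
\end{equation}
The choice above clearly satisfies (\ref{param}), and the Theorem holds for
any other such choice.

\bigskip
\noindent
It is remarked in \cite{MW05} that ergodicity can be removed by means of the
ergodic decomposition. The Appendix shows how to remove it directly from the
present proof.

\section{Auxiliary Results}

Multiplying $g$ by a constant, we assume from now on that $|g|\le 1/2$. Then
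the error
$$
R(s,t)=|g_{s,t}-E(g(X_{t+1})|X_s^t)|
$$
is at most $1$. For $m\ge 1$ and $1\le k\le\infty$ define
\begin{equation}\label{defDelta}
G_t^k=E(g(X_{t+1})|X_{t-k+1}^t),\qquad
\Delta_t^m=\sup_{m\le k\le\infty}|G_t^k-G_t^m| .
\end{equation}
By stationarity we may take $G_t^k$ to be a function of $X_{t-k+1}^t$ which
does not depend on $t$ and is bounded by $1/2$ in absolute value. Thus
$\{\Delta_t^m\}_t$ is a stationary sequence in $[0,1]$. The martingale
convergence theorem gives $G_0^k\to G_0^{\infty}$ almost surely, so
\begin{equation}\label{Deltasmall}
\lim_{m\to\infty}\Delta_0^m=0\ \ \mbox{almost surely, and}\ \
\lim_{m\to\infty}E\Delta_0^m=0 .
\end{equation}
The data segments we shall need are indexed by
$$
\Seg_n=\{(s,t):\ n\le t<2n,\ 0\le s\le t-n\}.
$$
For $(s,t)\in\Seg_n$ we have $s<n$ and $n\le t-s<2n$. Hence
$J_n\le J_{t-s}\le J_{2n}$, and $K_{t-s}$ equals $K_n$ or $K_{2n}$.

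\begin{lemma}\label{errorlemma}
Fix $0<\epsilon<1$ and $m\ge 1$. Almost surely, for all large $n$, every
$(s,t)\in\Seg_n$ with $\kappa(s,t)\ge m$ satisfies
$$
R(s,t)\le\epsilon+\Delta_t^m+{1\over |I(s,t)|}\sum_{i\in I(s,t)}\Delta_i^m .
$$
\end{lemma}
{\sc Proof}
Let $D_i=g(X_{i+1})-G_i^{\infty}$, so that $|D_i|\le 1$ and
$E(D_i|X_{-\infty}^i)=0$. Let $\theta=\pm\epsilon/2$. Since $e^x\le 1+x+x^2$
for $|x|\le 1$, we have $E(e^{\theta D_i-\theta^2}|X_{-\infty}^i)\le 1$.
Fix $s,t$ and a word $w$, and write $I=I_s^t(w)$. Whether $i$ belongs to $I$
is determined by $X_{-\infty}^i$, so conditioning successively for
$i=t-1,t-2,\dots,s$ gives
$$
E\exp\Big(\sum_{i\in I}(\theta D_i-\theta^2)\Big)\le 1 .
$$
If $|\sum_{i\in I}D_i|>\epsilon|I|$, then for one of the two values of
$\theta$ the exponent exceeds $\epsilon^2|I|/4$. By Markov's inequality,
$$
P\Big(|I|\ge J_n,\ \Big|\sum_{i\in I}D_i\Big|>\epsilon|I|\Big)
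\le 2e^{-\epsilon^2J_n/4}.
$$
There are $O(n^3)$ triples $(s,t,w)$ with $(s,t)\in\Seg_n$ and $w$ of length
at most $K_{2n}$, and $\sum_n n^3e^{-\epsilon^2J_n/4}<\infty$. By the
Borel--Cantelli lemma, almost surely none of these events occurs when $n$ is
large.

\noindent
For such an $n$, take $(s,t)\in\Seg_n$ with $\kappa(s,t)\ge m$, and now let
$I=I(s,t)$. Then $|I|\ge J_n$, and so $|\sum_{i\in I}D_i|\le\epsilon|I|$.
Each $i\in I$ has $X_{i-m+1}^i=X_{t-m+1}^t$, whence $G_i^m=G_t^m$. Therefore
$$
g_{s,t}-E(g(X_{t+1})|X_s^t)
={1\over|I|}\sum_{i\in I}D_i+(G_t^m-G_t^{t-s+1})
+{1\over|I|}\sum_{i\in I}(G_i^{\infty}-G_i^m).
$$
As $t-s+1\ge\kappa(s,t)\ge m$, the three terms on the right are bounded in
absolute value by the three terms in the statement. \eop

\section{Pointwise Consistency}

{\sc Proof of Theorem (A).}
Let $0<\epsilon<1$. The space of pasts is compact, so there is an $m$ such
that $G$ varies by at most $\epsilon$ on each cylinder that fixes the last $m$
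letters. For $m\le k\le\infty$, the variable
$G_t^k=E(G(X_{-\infty}^t)|X_{t-k+1}^t)$ lies almost surely between the minimum
and the maximum of $G$ on the cylinder given by $X_{t-m+1}^t$. Hence almost
surely $\Delta_t^m\le\epsilon$ for all $t$.

\noindent
Almost surely, each of the finitely many words of length $m$ that appear in
the sample path has positive probability, and so, by the ergodic theorem,
positive limiting frequency. Since $J_n/n\to 0$ and $K_n\to\infty$, it follows
that $\kappa(0,n)\ge m$ for all large $n$. Lemma \ref{errorlemma}, applied to
$(0,n)\in\Seg_n$, gives $\limsup_n R(0,n)\le 3\epsilon$ almost surely, and
$\epsilon$ was arbitrary. \eop

\section{Time Average Performance}

Without continuity the $\Delta_i^m$ are small only on average. The next lemma
shows that this is enough, even if at each time the starting point of the data
segment is chosen in the worst way. Put
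$$
V_n={1\over n}\sum_{t=n}^{2n-1}\ \max_{0\le s\le t-n}R(s,t).
$$

\begin{lemma}\label{countlemma}
If $\{X_n\}$ is stationary and ergodic, then $V_n\to 0$ almost surely.
\end{lemma}
{\sc Proof}
Fix $0<\epsilon<1$ and $m\ge 1$. Let $n$ be so large that $K_n\ge m$ and the
conclusion of Lemma \ref{errorlemma} holds. Let $W$ be the set of words of
length $K_n$ or $K_{2n}$, and give each $w\in W$ the threshold
$$
L(w)=J_{2n}+{1\over\epsilon}\sum_{i\in I_0^{2n}(w)}\Delta_i^m .
$$
Call a time $n\le t<2n$ {\it early} if $t<n+K_{2n}$, or if for some $w\in W$
it is among the first $\lceil L(w)\rceil$ elements of $I_n^{2n}(w)$. At most
two words of $W$ end at any given time $i$, so the number of early times is at
most
\begin{equation}\label{early}
K_{2n}+\sum_{w\in W}(L(w)+1)\le
K_{2n}+2|\X|^{K_{2n}}(J_{2n}+1)+{2\over\epsilon}\sum_{i=0}^{2n-1}\Delta_i^m .
\end{equation}

\noindent
Suppose that $(s,t)\in\Seg_n$ and $t$ is not early. Let $w\in W$ be the word
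of length $K_{t-s}$ ending at $t$. Then $t$ belongs to $I_n^{2n}(w)$ and is
preceded there by at least $L(w)$ elements. Since $s<n$, all of them lie in
$I_s^t(w)$. Thus $|I_s^t(w)|\ge L(w)\ge J_{t-s}$, which means that
$\kappa(s,t)=K_{t-s}\ge m$ and $I(s,t)=I_s^t(w)\subseteq I_0^{2n}(w)$.
Consequently
$$
\sum_{i\in I(s,t)}\Delta_i^m\le\epsilon L(w)\le\epsilon|I(s,t)|,
$$
and Lemma \ref{errorlemma} gives $R(s,t)\le 2\epsilon+\Delta_t^m$.

\noindent
At the early times we use $R(s,t)\le 1$. By (\ref{early}) and (\ref{param}),
\begin{equation}\label{final}
V_n\le 2\epsilon+\Big(1+{2\over\epsilon}\Big){1\over n}
\sum_{i=0}^{2n-1}\Delta_i^m+o(1).
\end{equation}
By the ergodic theorem,
$\limsup_n V_n\le 2\epsilon+2(1+2/\epsilon)E\Delta_0^m$ almost surely. Let
$m\to\infty$, using (\ref{Deltasmall}), and then let $\epsilon\to 0$ along a
sequence. \eop

\bigskip
\noindent
{\sc Proof of Theorem (B).}
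Take $s=0$ in the definition of $V_n$ and split time into dyadic blocks. For
$2^r\le n<2^{r+1}$,
$$
{1\over n}\sum_{t=0}^{n-1}R(0,t)\le 2^{-r}+\sum_{j=0}^{r}2^{j-r}V_{2^j}.
$$
By Lemma \ref{countlemma} the right hand side tends to zero almost surely as
$r\to\infty$. \eop

\section{Weak Consistency}

{\sc Proof of Theorem (C).}
This time take $s=t-n$. By stationarity $R(t-n,t)$ has the same distribution
as $R(0,n)$, so
$$
ER(0,n)={1\over n}\sum_{t=n}^{2n-1}ER(t-n,t)\le EV_n .
$$
Since $0\le V_n\le 1$, Lemma \ref{countlemma} and bounded convergence give
$EV_n\to 0$. Markov's inequality now yields (C). \eop

\section{Appendix}

We check that the Theorem holds for stationary time series that are not
ergodic. Let ${\cal I}$ be the shift invariant $\sigma$-field. Ergodicity was
used in two places.

\smallskip
\noindent
In (\ref{final}), the averages $(2n)^{-1}\sum_{i=0}^{2n-1}\Delta_i^m$ now
converge almost surely to $E(\Delta_0^m|{\cal I})$. This limit tends to zero
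almost surely as $m\to\infty$, by (\ref{Deltasmall}) and conditional dominated
convergence. So Lemma \ref{countlemma} remains true, and with it (B) and (C).

\smallskip
\noindent
In the proof of (A), a word $w$ of length $m$ now has limiting frequency
$\pi_w=P(X_1^m=w|{\cal I})$. For each $t$,
$$
P(X_{t-m+1}^t=w,\ \pi_w=0)=E(\pi_w1_{\{\pi_w=0\}})=0 .
$$
Thus almost surely every word that appears has positive limiting frequency,
which is all that the proof of (A) requires.

\end{document}
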